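\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\GPart}{GPart}
\DeclareMathOperator{\BBox}{Box}
\DeclareMathOperator{\Typ}{Typ}
\DeclareMathOperator{\vcdens}{VC-dens}
\newcommand{\oX}{\overline{X}}
\newcommand{\uX}{\underline{X}}

\title{Counting and collapsing ample sets in Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chepoi and Maat extended ample sets from hypercubes to Cartesian products $U=U_1\times\ldots\times U_m$ of finite sets. Their characterizations of these sets are either recursive or range over a whole family of objects, such as all minor-subproducts, all intervals, or all serial push downs.

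We prove that one numerical equality suffices: a set $S\subseteq U$ is ample if and only if a single complete push down preserves its number of edges. This identifies ample sets with the extremal point sets of M\'esz\'aros and gives a recognition algorithm running in linear time $O(m|S|)$, improving on $O(m^2|S|)$ already for hypercubes. We also settle three problems left open by Chepoi and Maat. We establish a weighted sandwich lemma for all subsets of $U$, in which either equality characterizes ampleness. We show that the prism complex of an ample set collapses onto that of every nonempty ample subset, which proves their collapsibility conjecture. Finally, we show that sets of VC-density $d$ have density $O(d\log d)$ and that this order is attained, which disproves the VC-density conjecture of Chepoi, Labourel, and Ratel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Avant-propos}
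The theory of ample sets began with a count. For $S\subseteq\{0,1\}^m$, let $\oX(S)$ and $\uX(S)$ be the families of coordinate sets shattered and strongly shattered by $S$. The \emph{sandwich lemma} states that $|\uX(S)|\le |S|\le|\oX(S)|$ \cite{Pa,BoRa,Dr}. Equality on one side forces equality on the other, and the sets attaining it are known as ample \cite{Dr,BaChDrKo}, lopsided \cite{La}, or extremal \cite{BoRa}. They are also the sets on which push downs commute \cite{BoRa,BaChDrKo}, and their cube complexes are collapsible \cite{ChChMoWa}.

Two extensions to larger alphabets have been proposed. M\'esz\'aros \cite{Me} calls a set $S\subseteq\{0,\ldots,n-1\}^m$ \emph{extremal} if the standard monomials of its vanishing ideal are the same for all lexicographic orders. He shows that this holds exactly when the $m!$ complete push downs of $S$ agree, and that it is enough to compare $m$ of them. This gives a test running in time $O(m^2|S|n)$, which extends the $O(m^2|S|)$ test for hypercubes from \cite{RoMe}.

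Chepoi and Maat \cite{ChMa} call a subset $S$ of $U=U_1\times\ldots\times U_m$ \emph{ample} if it contains a copy of every minor-subproduct that it shatters. Their main theorems characterize these sets by superisometricity, by commutativity, by recursion on elementary minor-subproducts, and by the ampleness of all intersections with intervals. They deduce that ampleness can be tested in polynomial time, that it is equivalent to the commutation of all serial push downs along one-dimensional minor-subproducts, and that ample sets have contractible prism complexes. They ask for a sandwich lemma in Cartesian products and conjecture that these complexes are collapsible. They also record as open, for Hamming graphs, the conjecture of Chepoi, Labourel, and Ratel \cite{ChLaRa} that density is bounded by VC-density.

\subsection{Our approach}
We write $U=U'\times U_m$ and describe $S$ by a family of subsets of $U'$ whose sizes, possibly weighted, add up to exactly $|S|$. For push downs, this family consists of the sectors of $S$. The gain in the number of edges then satisfies a recursion with nonnegative terms, and its vanishing passes to unions and intersections of two sectors by supermodularity. For the sandwich lemma and the density bound, the family is indexed by partitions of $U_m$, and the main task is to find the weights. For collapsibility, we lift collapses from the projection of $S$ on $U'$, an idea used for hypercubes in \cite{ChChMoWa}. The results of \cite{ChMa} on which the proofs rely are collected in Theorem~\ref{t:CM}.

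\subsection{Our results}
Let $E(S)$ be the edge set of the subgraph of the Hamming graph induced by $S$. Let $D(S)$ be obtained by pushing $S$ down once along each of the coordinates $1,\ldots,m$, and let $D_\sigma(S)$ be the result for another order $\sigma$ of the coordinates. The \emph{type} of a box $B_1\times\ldots\times B_m$ is the tuple $(|B_1|-1,\ldots,|B_m|-1)$, and $\Typ(S)$ is the set of types of the boxes contained in $S$. Our main characterization reads as follows.

\begin{theorem}\label{t:main}
For every $S\subseteq U$, the following are equivalent:
\begin{enumerate}
\item $S$ is ample;
\item $|E(S)|=|E(D(S))|$;
\item $D_\sigma(S)$ does not depend on $\sigma$;
\item $|\Typ(S)|=|S|$.
\end{enumerate}
\end{theorem}

The implications (1)$\Rightarrow$(2) and (1)$\Rightarrow$(3) are in \cite{ChMa}, and for hypercubes the equivalence of (1), (3), and (4) is classical \cite{BoRa,BaChDrKo}. The central implication is (2)$\Rightarrow$(1), which to our knowledge is new even for hypercubes. By (3) and \cite[Corollary 3]{Me}, the ample sets of Chepoi and Maat are precisely the extremal point sets of M\'esz\'aros. Condition (2) can be checked in time proportional to the size of the input.

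\begin{corollary}\label{c:linear}
Given $S$ as a list of $m$-tuples with entries in $\{0,\ldots,|S|-1\}$, one can decide whether $S$ is ample in time $O(m|S|)$ on a unit-cost RAM.
\end{corollary}

Next we answer the question about the sandwich lemma. We identify a minor-subproduct with the tuple $\Lambda=(\alpha_1,\ldots,\alpha_m)$ of partitions of the factors that defines it. For a partition $\alpha$ of an $n$-element set into $j$ blocks, put
\begin{equation}\label{e:w}
w(\alpha)=\frac{(2j-1)\,j!\,(j-1)!}{(n+j-1)!}\prod_{P\in\alpha}|P|!\,.
\end{equation}
Let $w(\Lambda)=\prod_i w(\alpha_i)$, and let the weight of a family be the sum of the weights of its members. From now on, $\oX(S)$ and $\uX(S)$ are the families of minor-subproducts shattered and strongly shattered by $S$.

\begin{theorem}\label{t:sandwich}
Every $S\subseteq U$ satisfies $w(\uX(S))\le |S|\le w(\oX(S))$. Moreover, the following are equivalent:
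\begin{enumerate}
\item $S$ is ample;
\item $w(\uX(S))=|S|$;
\item $w(\oX(S))=|S|$.
\end{enumerate}
\end{theorem}

For binary factors all weights equal $1$, so this contains the classical sandwich lemma with its equality cases. For larger factors, the two obvious unweighted versions are false (Remark~\ref{r:weights}).

Our third result strengthens the contractibility in \cite[Theorem 6]{ChMa}. When $T$ is a single vertex, it is the collapsibility conjecture of \cite{ChMa}.

\begin{theorem}\label{t:collapse}
If $\varnothing\ne T\subseteq S\subseteq U$ and both $S$ and $T$ are ample, then the prism complex of $S$ collapses onto the prism complex of $T$. Consequently, a set $S\subseteq U$ is ample if and only if the prism complex of $S\cap V$ is collapsible for every box $V$ meeting $S$.
\end{theorem}

Finally, let $\vcdens(S)$ be the maximum of $\sum_i(|\alpha_i|-1)$ over $\Lambda\in\oX(S)$. For Hamming graphs, \cite[Conjecture 1]{ChLaRa} predicts that $|E(S)|/|S|\le\vcdens(S)$, as is the case in hypercubes \cite{HaLiWa}. We use the normalization of \cite{ChMa}; the edge density of the minor-subproduct, used in \cite{ChLaRa}, is half as large. In either normalization the conjecture fails by an unbounded factor, whose order we determine.

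\begin{theorem}\label{t:density}
For nonempty $S\subseteq U$, write $d=\vcdens(S)$ and $n=\max_i|U_i|$.
\begin{enumerate}
\item We always have $|E(S)|/|S|\le 28\,d\log_2\min\{n,d+1\}$.
\item For each $n\ge2$ there is a set $S$ with
$|E(S)|/|S|\ge \frac1{32}\,d\ln n\ge\frac1{128}\,d\ln(d+1)$, and for these sets $d\to\infty$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Here a clique on $k$ vertices contributes $\binom k2$ edges. This distinguishes the problem from that of the hypergraph density, where the contribution is linear in $k$, and which Pabbaraju \cite{Pab} recently bounded by the DS-dimension.

\subsection{Organization}
Section~\ref{s:prelim} fixes the notation and states the earlier results that we use. Theorem~\ref{t:main} and Corollary~\ref{c:linear} are proved in Section~\ref{s:push}. Sections~\ref{s:sandwich}, \ref{s:collapse}, and \ref{s:density} contain the proofs of Theorems~\ref{t:sandwich}, \ref{t:collapse}, and \ref{t:density}, and can be read independently.

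\section{Preliminaries}\label{s:prelim}

\subsection{Cartesian products and Hamming graphs}
Throughout, $U=U_1\times\ldots\times U_m$ has finite nonempty factors. We allow $m=0$, when $U$ is a single point; this is the trivial base of all our inductions on $m$. Two tuples are adjacent in the \emph{Hamming graph} if they differ in exactly one coordinate. An \emph{$i$-line} is obtained by fixing all coordinates except the $i$th. A \emph{box} is a set $B_1\times\ldots\times B_m$ with $\varnothing\neq B_i\subseteq U_i$, and the \emph{interval} $[u,v]$ is the box $\prod_i\{u_i,v_i\}$. A set $S$ is \emph{connected} if it induces a connected subgraph, and \emph{isometric} if any two of its points are joined inside $S$ by a shortest path of the Hamming graph. We put $S^*=U\setminus S$.

The boxes contained in $S$ form the \emph{box complex} $\BBox(S)$. Realizing each box as a product of simplices gives the \emph{prism complex} of $S$, whose Euler characteristic is denoted by $\chi(S)$.

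\subsection{Minor-subproducts and ample sets}
Let $\Part(Z)$ be the set of partitions of $Z$ into nonempty blocks. A partition is \emph{trivial} if all its blocks are singletons and \emph{co-trivial} if it has one block. Put $\GPart(U)=\prod_i\Part(U_i)$. Each $\Lambda=(\alpha_1,\ldots,\alpha_m)\in\GPart(U)$ defines the \emph{minor-subproduct} $M=\alpha_1\times\ldots\times\alpha_m$. The \emph{fiber} of a point $(P_1,\ldots,P_m)\in M$ is the box $P_1\times\ldots\times P_m$.

\begin{definition}[Shattering and ampleness \cite{ChMa}]
A set $S\subseteq U$ \emph{shatters} $\Lambda$ if it meets every fiber. It \emph{strongly shatters} $\Lambda$ if it contains a \emph{copy} of $\Lambda$, that is, a box $\prod_iB_i$ in which $B_i$ has exactly one element in each block of $\alpha_i$. The set $S$ is \emph{ample} if $\uX(S)=\oX(S)$.
\end{definition}

The empty set, the singletons, and $U$ are ample, and one-element factors can be ignored. The \emph{projection} $S_M$ consists of the points of $M$ whose fibers meet $S$. The \emph{strong-projection} $S^M$ consists of those whose fibers lie in $S$. A pair $e=\{a,b\}\subseteq U_i$ defines the \emph{elementary} minor-subproduct $U_e$, in which $e$ is the only block that is not a singleton; we then write $S_e$ and $S^e$.

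\begin{theorem}[{\cite[Theorems 1--3 and 5, Sections 6--7]{ChMa}}]\label{t:CM}
Let $S\subseteq U$.
\begin{enumerate}
\item[(a)] If $S$ is ample, then $S$ is isometric and $S^*$ is ample. Moreover, $S\cap V$ is ample in $V$ for every box $V$, and $S_M$ and $S^M$ are ample in $M$ for every minor-subproduct $M$.
\item[(b)] If $S$ is isometric and $S_e,S^e$ are ample for some $e$, then $S$ is ample.
\item[(c)] If $S$ is connected and $S^e$ is ample for all $e$, then $S$ is ample.
\item[(d)] If $S\cap[u,v]$ is ample in $[u,v]$ for all $u,v\in S$, then $S$ is ample.
\item[(e)] If $\chi(S\cap V)=1$ for all boxes $V$ meeting $S$, then $S$ is ample.
\end{enumerate}
\end{theorem}

\subsection{Sectors}
For $m\ge1$, let $U'=U_1\times\ldots\times U_{m-1}$. For $a\in U_m$, we view the \emph{sector} $S(a)=\{t\in U':(t,a)\in S\}$ as a subset of $U'$. For $\varnothing\ne W\subseteq U_m$ and a box $Q$ of $U'$, put
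\[
S_\cup(W)=\bigcup_{a\in W}S(a),\qquad S_\cap(W)=\bigcap_{a\in W}S(a),\qquad L_S(Q)=\{a\in U_m:Q\subseteq S(a)\}.
\]
We abbreviate $L_S(\{t\})$ to $L_S(t)$.

\begin{lemma}\label{l:lift}
If $S$ is ample, then $S_\cup(W)$ and $S_\cap(W)$ are ample in $U'$, and every box $Q\subseteq S_\cup(W)$ lies in $S(a)$ for some $a\in W$.
\end{lemma}

\begin{proof}
The two sets are a projection and a strong-projection of $S\cap(U'\times W)$, so Theorem~\ref{t:CM}(a) applies. In the product $Q\times W$, the ample set $S\cap(Q\times W)$ shatters the minor-subproduct that is co-trivial on $W$ and trivial on the other factors. Its copies are the boxes $Q\times\{a\}$ with $a\in W$.
\end{proof}

\section{Ampleness and a single push down}\label{s:push}

In this section, $U_i=\{0,\ldots,|U_i|-1\}$ and $U$ is ordered coordinatewise. The \emph{norm} of a tuple is $p(u)=\sum_iu_i$, and $p(S)=\sum_{u\in S}p(u)$.

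\subsection{Complete push downs and the defect}

\begin{definition}[Complete push down]
The \emph{push down along $i$} replaces the intersection of $S$ with each $i$-line by the initial segment of that line having the same size. For a permutation $\sigma$, the \emph{complete push down} $D_\sigma(S)$ results from pushing down along $\sigma(1),\ldots,\sigma(m)$ in turn. We write $D(S)$ when $\sigma$ is the identity.
\end{definition}

The first $m-1$ push downs act on each sector separately. This gives the recursion familiar from the theory of standard monomials \cite{FeRaRo,Me}:
\begin{equation}\label{e:D}
D(S)=\{(t,k):0\le k<\nu(t)\},\qquad\text{where }\ \nu(t)=|\{a\in U_m:t\in D(S(a))\}|.
\end{equation}

\begin{lemma}\label{l:D}
The map $D_\sigma$ preserves cardinality and inclusion. The set $D_\sigma(S)$ is a down-set, contains $\Typ(S)$, and induces exactly $p(D_\sigma(S))$ edges.
\end{lemma}

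\begin{proof}
Each push down preserves cardinality and inclusion. After renumbering the factors, $\sigma$ is the identity. By induction the sets $D(S(a))$ are down-sets, so $\nu$ is non-increasing and $D(S)$ is a down-set. A box $B\subseteq S$ of type $s$ satisfies $s\in\{u:u\le s\}=D(B)\subseteq D(S)$. Finally, a point $u$ of a down-set is the larger end of exactly $p(u)$ of its edges.
\end{proof}

\begin{definition}[Defect]
The \emph{defect} of $S$ is $\delta(S)=|E(D(S))|-|E(S)|=p(D(S))-|E(S)|$.
\end{definition}

That $\delta(S)\ge0$ is known \cite{Ha,ChMa}. We need an exact recursion.

\begin{lemma}\label{l:defect}
For $m\ge 1$ and any $S\subseteq U$,
\[
\delta(S)=\sum_{a\in U_m}\delta(S(a))+\sum_{a<b}\Big(|D(S(a))\cap D(S(b))|-|S(a)\cap S(b)|\Big),
\]
and every term of both sums is nonnegative.
\end{lemma}

\begin{proof}
By \eqref{e:D},
\[
p(D(S))=\sum_{t\in U'}\Big(\nu(t)p(t)+\binom{\nu(t)}2\Big)=\sum_ap(D(S(a)))+\sum_{a<b}|D(S(a))\cap D(S(b))|.
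\]
Subtracting $|E(S)|=\sum_a|E(S(a))|+\sum_{a<b}|S(a)\cap S(b)|$ gives the formula. The terms of the second sum are nonnegative because $D(S(a)\cap S(b))\subseteq D(S(a))\cap D(S(b))$. Induction on $m$ then shows that all defects are nonnegative.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{l:modular}
Let $A,B\subseteq U'$ satisfy $\delta(A)=\delta(B)=0$ and $|D(A)\cap D(B)|=|A\cap B|$. Then $\delta(A\cap B)=\delta(A\cup B)=0$, and no edge joins $A\setminus B$ to $B\setminus A$.
\end{lemma}

\begin{proof}
The hypothesis also gives $|D(A)\cup D(B)|=|A\cup B|$. Hence both inclusions $D(A\cap B)\subseteq D(A)\cap D(B)$ and $D(A\cup B)\supseteq D(A)\cup D(B)$ are equalities, and so
\[
p(D(A\cap B))+p(D(A\cup B))=p(D(A))+p(D(B))=|E(A)|+|E(B)|.
\]
If $c$ is the number of edges between $A\setminus B$ and $B\setminus A$, then
\[
|E(A\cap B)|+|E(A\cup B)|=|E(A)|+|E(B)|+c.
\]
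Therefore $\delta(A\cap B)+\delta(A\cup B)+c=0$, and all three terms are nonnegative.
\end{proof}

\subsection{The main characterization}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We prove (1)$\Rightarrow$(4)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1).

\smallskip
(1)$\Rightarrow$(4). We show by induction on $m$ that $\Typ(S)=D(S)$ for ample $S$. By Lemma~\ref{l:lift}, the induction hypothesis applies to all the sets $S_\cup(W)$ and $S_\cap(W)$, including the sectors, and
\[
D(S_\cup(W))=\Typ(S_\cup(W))=\bigcup_{a\in W}\Typ(S(a))=\bigcup_{a\in W}D(S(a)).
\]
Thus $|\bigcup_{a\in W}S(a)|=|\bigcup_{a\in W}D(S(a))|$ for all nonempty $W\subseteq U_m$. By inclusion--exclusion, the same holds for intersections. Since $D$ preserves cardinality and inclusion,
\[
\bigcap_{a\in W}D(S(a))=D(S_\cap(W))=\Typ(S_\cap(W)).
\]
Let $(t,k)\in D(S)$. By \eqref{e:D}, $t$ lies in this intersection for some $W$ of size $k+1$. Then $S_\cap(W)$ contains a box $Q$ of type $t$, and $Q\times W\subseteq S$ has type $(t,k)$. So $D(S)\subseteq\Typ(S)$, and Lemma~\ref{l:D} gives the reverse inclusion.

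\smallskip
(4)$\Rightarrow$(3). Each $D_\sigma(S)$ contains $\Typ(S)$ and has $|S|$ elements, so it equals $\Typ(S)$.

\smallskip
(3)$\Rightarrow$(2). Fix $i$ and choose $\sigma$ with $\sigma(1)=i$. An $i$-line with $k$ points of $S$ carries $\binom k2$ edges of $E(S)$. After the first push down, the $i$th coordinates of these points add up to $\binom k2$. The later push downs do not alter the sum of all $i$th coordinates. As $D_\sigma(S)=D(S)$, the number of edges of $E(S)$ lying on $i$-lines is $\sum_{u\in D(S)}u_i$. Summing over $i$ gives $|E(S)|=p(D(S))$.

\smallskip
(2)$\Rightarrow$(1). We use induction on $m$. Since $\delta(S)=0$, every term in Lemma~\ref{l:defect} vanishes. In particular all sectors are ample, which settles the case $|U_m|=1$. Otherwise, take any pair $e=\{a,b\}\subseteq U_m$, and put $A=S(a)$, $B=S(b)$, and $R=S\cap(U'\times e)$. By Lemma~\ref{l:modular} and induction, $A\cap B$ and $A\cup B$ are ample, and no edge joins $A\setminus B$ to $B\setminus A$.

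We check that $R$ is isometric. Since $A$ and $B$ are isometric, it suffices to consider points $(x,a)$ and $(y,b)$ with $x\in A$ and $y\in B$. The isometric set $A\cup B$ contains a shortest path from $x$ to $y$, and this path must visit some $z\in A\cap B$. Follow a shortest path from $x$ to $z$ in $A$, change the last coordinate from $a$ to $b$, and follow a shortest path from $z$ to $y$ in $B$. This is a shortest path from $(x,a)$ to $(y,b)$ inside $R$.

In the product $U'\times e$, the sets $R_e$ and $R^e$ are $A\cup B$ and $A\cap B$, up to a one-element factor. Hence $R$ is ample by Theorem~\ref{t:CM}(b). Every interval of $U$ lies in $U'\times e$ for some pair $e$, so $S$ is ample by parts (a) and (d) of that theorem.
\end{proof}

\begin{example}\label{x:path}
The set $S=\{(0,1),(0,0),(1,0),(1,2)\}\subseteq\{0,1\}\times\{0,1,2\}$ induces a path with three edges. The set $D(S)=\{(0,0),(0,1),(0,2),(1,0)\}$ induces four edges, so $S$ is not ample. Accordingly, the other complete push down is a square, and $S$ contains boxes of only three types.
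\end{example}

\subsection{Recognition in linear time}

\begin{proof}[Proof of Corollary~\ref{c:linear}]
Let $N=|S|$. To \emph{name} a list of $N$ words means to give them integers less than $N$, equal exactly for equal words. If one letter less than $N$ is attached to each word of a named list, then the new list can be named in time $O(N)$ by radix sorting the pairs (name, letter). In this way we name, for all $i$, the prefixes $(s_1,\ldots,s_{i-1})$ and the suffixes $(s_{i+1},\ldots,s_m)$ of the tuples $s\in S$. Sorting the pairs of these names groups $S$ into $i$-lines. The sizes of the groups give $|E(S)|$, in total time $O(mN)$.

To compute $D(S)$, we follow each $s\in S$ as it moves. Before step $i$ it has become $(s'_1,\ldots,s'_{i-1},s_i,\ldots,s_m)$, and we maintain names for the new prefixes $(s'_1,\ldots,s'_{i-1})$. The suffixes are unchanged, so one radix sort groups the current tuples into $i$-lines. Numbering each group by $0,1,\ldots$ defines the values $s'_i$, and we then update the names of the prefixes. Each step costs $O(N)$. By Theorem~\ref{t:main} and Lemma~\ref{l:D}, $S$ is ample if and only if $|E(S)|=\sum_{s,i}s'_i$.
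\end{proof}

\section{Ampleness and the sandwich lemma}\label{s:sandwich}

\subsection{Weights of partitions}
A set $A\subseteq Z$ shatters $\alpha\in\Part(Z)$ if it meets all blocks of $\alpha$. We use only two properties of the weights \eqref{e:w}: they are positive, and they satisfy the following identity.

\begin{lemma}\label{l:w}
For every $A\subseteq Z$, the partitions of $Z$ shattered by $A$ have total weight $|A|$.
\end{lemma}

\begin{proof}
Let $n=|Z|$ and $k=|A|$. We may assume $k\ge1$. Fix $1\le j\le k$. The sum of $j!\prod_{P\in\alpha}|P|!$ over the shattered partitions with $j$ blocks counts the arrangements of $Z$ into $j$ numbered, linearly ordered lists, each meeting $A$. The elements of $A$ can be arranged in $k!\binom{k-1}{j-1}$ ways. The other elements can then be inserted one at a time in $(k+j)(k+j+1)\cdots(n+j-1)$ ways. So the shattered partitions with $j$ blocks have total weight
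\[
(2j-1)\,\frac{k!\,(k-1)!}{(k-j)!\,(k+j-1)!}=b_j-b_{j+1},
\]
where $b_j=\frac{k!\,(k-1)!}{(k-j)!\,(k+j-2)!}$ for $j\le k$ and $b_{k+1}=0$. The sum over $j$ is $b_1=k$.
\end{proof}

The last summation is a known identity. It is the case of time zero in the formula for the mean number of ancestral lines in the coalescent \cite{Ta}.

\subsection{Sequential shattering}
The next notion adapts to partitions the order shattering of \cite{AnRoSa}. For related descriptions by games and by alternating operators, see \cite{FeRaRo,Mo}.

\begin{definition}[Sequential shattering]
For a permutation $\sigma$, let $X_\sigma(S)$ consist of all $(\alpha_1,\ldots,\alpha_m)\in\GPart(U)$ such that
\[
\forall P_{\sigma(1)}\in\alpha_{\sigma(1)}\ \exists u_{\sigma(1)}\in P_{\sigma(1)}\ \ldots\ \forall P_{\sigma(m)}\in\alpha_{\sigma(m)}\ \exists u_{\sigma(m)}\in P_{\sigma(m)}:\quad (u_1,\ldots,u_m)\in S.
\]
\end{definition}

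\begin{lemma}\label{l:seq}
For all $S$ and $\sigma$, we have $\uX(S)\subseteq X_\sigma(S)\subseteq\oX(S)$ and $w(X_\sigma(S))=|S|$.
\end{lemma}

\begin{proof}
Strong shattering says that each $u_i$ can be chosen as a function of $P_i$ alone, while shattering allows it to depend on all of $P_1,\ldots,P_m$. This gives the inclusions. For the identity, assume that $\sigma$ is the identity permutation and use induction on $m$. For $\alpha\in\Part(U_m)$, let $S[\alpha]=\{t\in U':L_S(t)\text{ shatters }\alpha\}$. Then $(\Lambda',\alpha)\in X_{\rm id}(S)$ if and only if $\Lambda'\in X_{\rm id}(S[\alpha])$. By induction and Lemma~\ref{l:w},
\[
w(X_{\rm id}(S))=\sum_\alpha w(\alpha)\,|S[\alpha]|=\sum_{t\in U'}|L_S(t)|=|S|.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:seq}
If $X_\sigma(S)$ does not depend on $\sigma$, then $S$ is ample.
\end{proposition}

\begin{proof}
We use induction on $\sum_i|U_i|$. Suppose first that all factors have at most two elements. Then each partition in a given $\Lambda$ is trivial or co-trivial, and its pair of quantifiers reduces to $\forall u_i$ or $\exists u_i$, respectively. If $\sigma$ lists the co-trivial coordinates last, then $\Lambda\in X_\sigma(S)$ means that $\Lambda$ is shattered. If it lists them first, it means that $\Lambda$ is strongly shattered. So $S$ is ample.

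Now fix $i$ with $|U_i|\ge3$. Let $T=S^*$, which we may assume nonempty.

\begin{claim}\label{cl:1}
$T^e$ is ample for every elementary minor-subproduct $e$.
\end{claim}

Let $e\subseteq U_j$. Each $\Lambda\in\GPart(U_e)$ pulls back to an element $\widehat\Lambda\in\GPart(U)$ in which $e$ lies within one block. The family $Y=\{\Lambda\in\GPart(U_e):\widehat\Lambda\in X_\sigma(S)\}$ does not depend on $\sigma$. Mapping the chosen elements to $U_e$ shows that $Y\subseteq X_\sigma(S_e)$ for all $\sigma$. Equality holds when $\sigma(m)=j$, because the choice between the two elements of $e$ is then made last. Lemma~\ref{l:seq}, applied in $U_e$ with the weights of $U_e$, now gives $w(Y)=|S_e|=w(X_\sigma(S_e))$ for all $\sigma$. The weights are positive, so $X_\sigma(S_e)=Y$ for all $\sigma$. By induction $S_e$ is ample, and hence so is its complement $T^e$.

\begin{claim}
$T$ is connected.
\end{claim}

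Let $P=\{y_i:y\in T\}$. Let $\Lambda$ have $P$ as a block of its $i$th partition, all other blocks of all its partitions being singletons. If $\sigma(1)=i$, then $\Lambda\notin X_\sigma(S)$, because every choice of $u_i\in P$ extends to a point of $T$. Therefore $\Lambda\notin X_\sigma(S)$ also when $\sigma(m)=i$. This means that some fiber of $\Lambda$ is contained in $T$. Such a fiber is a clique $C$ on an $i$-line, and its set of $i$th coordinates must be $P$.

Take any $y\in T$, and let $x\in C$ satisfy $x_i=y_i$. Choose a pair $e\subseteq U_i\setminus\{y_i\}$. The sets $T$ and $T^e$ have the same points with $i$th coordinate $y_i$. By Claim~\ref{cl:1}, $T^e$ is isometric, so it contains a shortest path from $x$ to $y$. The $i$th coordinate is constant along this path, so the path lies in $T$. Thus every point of $T$ is joined in $T$ to the clique $C$, which proves the claim.

\smallskip
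By the two claims and Theorem~\ref{t:CM}(c), $T$ is ample. Hence so is $S=T^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sandwich}]
Lemma~\ref{l:seq} gives both inequalities, and they are equalities when $\uX(S)=\oX(S)$. If (2) holds, then Lemma~\ref{l:seq} and the positivity of $w$ give $X_\sigma(S)=\uX(S)$ for all $\sigma$. Likewise, (3) gives $X_\sigma(S)=\oX(S)$ for all $\sigma$. In both cases $S$ is ample by Proposition~\ref{p:seq}.
\end{proof}

\begin{example}
The co-trivial partition of a three-element set has weight $1$, and the other four have weight $\frac12$. For the set of Example~\ref{x:path}, the sandwich reads $\frac72<4<\frac92$.
\end{example}

\begin{remark}\label{r:weights}
Without weights the lower bound fails: for $m=1$ and $|U|=3$, the set $U$ strongly shatters five minor-subproducts. If we count instead the tuples $(|\alpha_1|,\ldots,|\alpha_m|)$, then the upper bound fails. Indeed, let $S=\{(a,b)\in\{1,\ldots,8\}^2:a\ne b\}$. A partition of $\{1,\ldots,8\}$ into $j$ blocks has at least $2j-8$ singletons, and the two partitions of a shattered pair have no common singleton. So $|\alpha_1|+|\alpha_2|\le12$, which leaves at most $54$ tuples, whereas $|S|=56$.
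\end{remark}

\section{Collapsibility of box complexes}\label{s:collapse}

A \emph{complex} is a family of boxes, called \emph{faces}, closed under taking sub-boxes. If a face $B$ is properly contained in exactly one face $B^+$, then deleting $B$ and $B^+$ is an \emph{elementary collapse}. We write $K\searrow K'$ if a sequence of elementary collapses leads from $K$ to $K'$. A complex is \emph{collapsible} if it collapses to a vertex. These are the usual notions for the associated prism complexes.

Every box of $U$ has the form $Q\times A$, where $Q$ is a box of $U'$ and $\varnothing\ne A\subseteq U_m$. We call $Q$ its \emph{base}.

\begin{lemma}\label{l:move}
Let $K$ be a complex in $U$, let $Q$ be a box of $U'$, and let $\varnothing\ne L'\subseteq L\subseteq U_m$. Suppose that
\begin{enumerate}
\item the faces with base $Q$ are the boxes $Q\times A$ with $\varnothing\ne A\subseteq L$;
\item every face $Q^+\times A$ with $Q^+\supsetneq Q$ satisfies $A\subseteq L'$.
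\end{enumerate}
Then $K\searrow K\setminus\{Q\times A:A\not\subseteq L'\}$.
\end{lemma}

\begin{proof}
Fix $a\in L'$. The faces to be deleted form pairs $Q\times A$, $Q\times(A\cup\{a\})$, where $A\subseteq L\setminus\{a\}$ and $A\not\subseteq L'$. Delete these pairs in order of decreasing $|A|$. By (2), a face properly containing $Q\times A$ has the form $Q\times A'$. If $A'\neq A\cup\{a\}$, then $|A'\setminus\{a\}|>|A|$, so this face was deleted earlier. Thus every step is an elementary collapse.
\end{proof}

We refer to this operation as \emph{shrinking over $Q$ to $L'$}.

\begin{proof}[Proof of Theorem~\ref{t:collapse}]
We use induction on $m$. Let $S'=S_\cup(U_m)$ and $T'=T_\cup(U_m)$. These sets are ample by Lemma~\ref{l:lift}, so $\BBox(S')\searrow\BBox(T')$. For a subcomplex $K$ of $\BBox(S')$, let
\[
\widehat K=\{Q\times A: Q\in K,\ \varnothing\ne A\subseteq L_S(Q)\}.
\]
This is a complex, and it equals $\BBox(S)$ when $K=\BBox(S')$.

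\begin{claim}\label{cl:lift}
If $K'$ is obtained from $K$ by an elementary collapse, then $\widehat K\searrow\widehat{K'}$.
\end{claim}

Let $Q\subsetneq Q^+$ be the deleted faces. By Lemma~\ref{l:lift} there is $a\in L_S(Q^+)\subseteq L_S(Q)$. Since $Q^+$ is maximal in $K$, we can shrink over $Q^+$ to $\{a\}$. Now $Q^+\times\{a\}$ is the only face whose base properly contains $Q$, so we can shrink over $Q$ to $\{a\}$. Then $Q\times\{a\}$ is properly contained only in $Q^+\times\{a\}$. Deleting these two faces leaves $\widehat{K'}$, which proves the claim.

\smallskip
By Claim~\ref{cl:lift}, $\BBox(S)\searrow\widehat K$ for $K=\BBox(T')$. For each $Q\in K$, Lemma~\ref{l:lift} applied to $T$ gives $\varnothing\ne L_T(Q)\subseteq L_S(Q)$. Go through the boxes $Q\in K$ in order of decreasing size, shrinking over $Q$ to $L_T(Q)$. Condition (2) of Lemma~\ref{l:move} holds at each step, since every $Q^+\supsetneq Q$ in $K$ has already been treated and $L_T(Q^+)\subseteq L_T(Q)$. What remains is $\BBox(T)$.

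For the last assertion, let $S$ be ample and let $V$ be a box meeting $S$. Then $S\cap V$ is ample in $V$, so its complex collapses to any of its vertices. Conversely, collapsible complexes have Euler characteristic $1$, so Theorem~\ref{t:CM}(e) applies.
\end{proof}

\section{Density versus VC-density}\label{s:density}

\subsection{The upper bound}
We use a weighted form of the induction of Haussler, Littlestone, and Warmuth \cite{HaLiWa}. Put $\varphi(j)=28(j-1)\log_2j$.

\begin{definition}[Tests]
A \emph{test} on a finite set $Z$ is a pair $\tau=(\alpha,r)$ with $\alpha\in\Part(Z)$ and $1\le r\le|Z|$. A set $A\subseteq Z$ \emph{passes} $\tau$ if $|A|\ge r$ and $A$ shatters $\alpha$. We write $\varphi(\tau)=\varphi(|\alpha|)$.
\end{definition}

\begin{lemma}\label{l:tests}
There are weights $\omega(\tau)\ge0$ such that, for every $A\subseteq Z$,
\[
\sum_{\tau:\ A\text{ passes }\tau}\omega(\tau)=|A|\qquad\text{and}\qquad\sum_{\tau:\ A\text{ passes }\tau}\omega(\tau)\varphi(\tau)\ge\binom{|A|}2.
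\]
\end{lemma}

\begin{proof}
For $r\ge2$, let $j_r=\lfloor r/\ln r\rfloor$. This sequence is non-decreasing, with $j_2=j_3=j_4=2$ and $j_5=j_6=j_7=3$. For $2\le r\le |Z|$, color the elements of $Z$ independently and uniformly with $j_r$ colors. If $\alpha$ has $j_r$ blocks, let $\omega(\alpha,r)$ be half the probability that these blocks are the color classes. Among these tests, those passed by a given $k$-element set have total weight
\[
g(k)=\frac12\sum_{r=2}^kq(j_r,k),
\]
where $q(j,k)$ is the probability that $k$ independent uniform draws from $j$ colors contain every color. In particular, $g(0)=g(1)=0$.

For $2\le r\le k-1$, the difference $q(j_r,k)-q(j_r,k-1)$ is at most the probability that the $k$th draw is a new color. This probability is $(1-1/j_r)^{k-1}\le \exp(-(k-1)/j_{k-1})\le\frac1{k-1}$. Hence $g(k)-g(k-1)\le\frac12\big(1+\frac{k-2}{k-1}\big)\le1$ for $k\geq 2$. We may therefore put $\omega(\{Z\},r)=1-g(r)+g(r-1)\ge0$ for $1\le r\le|Z|$, and give weight $0$ to all remaining tests. The first identity follows by telescoping.

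For the inequality we need two estimates. First, $q(j_r,k)\ge q(j_r,r)\ge\frac12$ for $k\ge r$. Indeed, the union bound gives $1-q(j_r,r)\le j_r(1-1/j_r)^r$. This is at most $\frac12$ for $r\le4$, at most $3(2/3)^5<\frac12$ for $5\le r\le7$, and at most $j_r/r\le1/\ln r<\frac12$ for $r\ge8$. Second, for $j=j_r$ we have $\sqrt r\le r/\ln r<j+1$. Since $j+1\le3(j-1)$ and $\ln(j+1)\le\ln3\cdot\log_2j$, it follows that
\[
r<(j+1)\ln r<2(j+1)\ln(j+1)\le7(j-1)\log_2j=\tfrac14\varphi(j).
\]
So for $|A|=k$ the second sum is at least $\sum_{r=2}^k\frac14\varphi(j_r)\ge\sum_{r=2}^kr\ge\binom k2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:density}(1)]
Let $\Phi(S)$ be the maximum of $\sum_i\varphi(|\alpha_i|)$ over $\Lambda\in\oX(S)$. Every shattered $\Lambda$ satisfies $|\alpha_i|\le\min\{n,d+1\}$, so $\Phi(S)\le28\,d\log_2\min\{n,d+1\}$. We prove $|E(S)|\le\Phi(S)|S|$ by induction on $m$.

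Apply Lemma~\ref{l:tests} to $Z=U_m$, and let $S[\tau]=\{t\in U':L_S(t)\text{ passes }\tau\}$. Then $\sum_\tau\omega(\tau)|S[\tau]|=|S|$. If $\tau=(\alpha,r)$ and $S[\tau]$ shatters $\Lambda'$, then $S$ shatters $(\Lambda',\alpha)$. Thus $\varphi(\tau)+\Phi(S[\tau])\le\Phi(S)$ whenever $S[\tau]\ne\varnothing$. Also, if $L_S(t)\cap L_S(t')$ passes $\tau$, then both $t$ and $t'$ lie in $S[\tau]$. Consequently,
\begin{align*}
|E(S)|&=\sum_{t\in U'}\binom{|L_S(t)|}2+\sum_{tt'\in E(U')}|L_S(t)\cap L_S(t')|\\
&\le\sum_\tau\omega(\tau)\Big(\varphi(\tau)\,|S[\tau]|+|E(S[\tau])|\Big)
\le\Phi(S)\sum_\tau\omega(\tau)|S[\tau]|=\Phi(S)|S|.\qedhere
\end{align*}
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{t:density}(2)]
Let $m=n^3$ and $U=\{1,\ldots,n\}^m$. Let $S$ consist of the tuples in which every symbol occurs at most $2n^2$ times.

In a uniformly random tuple, the number of occurrences of a given symbol has mean $n^2$ and variance at most $n^2$. By Chebyshev's inequality and the union bound, in at least $(1-1/n)|U|$ tuples every symbol occurs fewer than $2n^2$ times. Each of these tuples lies in $S$ together with all its $m(n-1)$ neighbors. Therefore
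\begin{equation}\label{e:dense}
\frac{|E(S)|}{|S|}\ge\frac12\Big(1-\frac1n\Big)m(n-1)\ge\frac{mn}8.
\end{equation}

Now let $S$ shatter $(\alpha_1,\ldots,\alpha_m)$, and put $k_i=|\alpha_i|$. Take independent exponential random variables $\xi_1,\ldots,\xi_n$ of mean $1$, and let
\[
Y_i=\max_{P\in\alpha_i}\,\min_{a\in P}\xi_a.
\]
For each outcome, choose blocks $P_i$ attaining these maxima and a tuple $u\in S\cap\prod_iP_i$. Then $\sum_iY_i\le\sum_i\xi_{u_i}\le2n^2\sum_a\xi_a$. Taking expectations gives $\sum_i\mathbb E\,Y_i\le2m$.

On the other hand, $z\mapsto\ln(1-e^{-z})$ is concave on $(0,\infty)$, so for $y>0$
\[
\Pr(Y_i\le y)=\prod_{P\in\alpha_i}\big(1-e^{-|P|y}\big)\le\big(1-e^{-ny/k_i}\big)^{k_i}.
\]
The right side is the distribution function of the maximum of $k_i$ independent exponential variables of mean $k_i/n$. Hence
\[
\mathbb E\,Y_i\ge\frac{k_i}n\Big(1+\frac12+\ldots+\frac1{k_i}\Big)\ge\frac{k_i\ln k_i}n.
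\]
By the convexity of $x\ln x$, the average $\kappa$ of the $k_i$ satisfies $\kappa\ln\kappa\le2n$. If $\kappa\ge\sqrt n$, this gives $\kappa\le4n/\ln n$, and the same bound is obvious if $\kappa<\sqrt n$. So $d\le4mn/\ln n$, and \eqref{e:dense} yields $|E(S)|/|S|\ge\frac1{32}d\ln n$. The second inequality follows from $d+1\le m(n-1)+1\le n^4$. Finally, $d\to\infty$ by \eqref{e:dense} and part (1).
\end{proof}

\section{Concluding remarks}

The defect $\delta(S)$ is computable in linear time and vanishes exactly on ample sets. We do not know whether a set of small defect can always be made ample by adding or deleting a correspondingly small number of points. We have not tried to optimize the constants in Theorem~\ref{t:density}. Its lower bound refutes the conjecture of \cite{ChLaRa} for products of arbitrary connected graphs as well, but its upper bound uses the fact that every partition of a clique defines a minor. It remains to be decided whether the bound $O(d\log d)$ holds for arbitrary factors.

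\end{document}
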